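\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\s}{\sigma}
\newcommand{\g}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\ba}{{\bar\alpha}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[A Short Proof of Further Time Regularity]{A Short Proof of Further Time Regularity for Non-Local, Fully Non-Linear Parabolic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang-Lara and Kriventsov showed that solutions of fully non-linear, non-local parabolic equations have a H\"older continuous time derivative when the data are H\"older continuous in time. We derive this from one rescaling of the Krylov--Safonov estimate and one absorption, with the same exponents and with constants uniform in the order. Their a priori estimate, as printed, lacks a term. We show by a counterexample that it fails without one, and prove it with the term restored.
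\end{abstract}
\subjclass[2020]{35B45, 35B65, 35K55, 35R09}
\keywords{Time regularity, non-local parabolic equations, Krylov--Safonov estimate, difference quotients}

\maketitle

\section{Introduction}

The model non-local diffusion of order $\s$ is the equation $u_t=Lu$, where
\[
Lu(x)=(2-\s)\int_{\R^n}\big[u(x+y)-u(x)-y\cdot Du(x)\chi_{B_1}(y)\big]\frac{K(x,y)}{|y|^{n+\s}}\,dy
\]
and $K$ is measurable and lies between two positive constants. Control problems and games driven by jump processes lead to non-linear operators such as $Iu=\inf_a\sup_b L_{ab}u$. Caffarelli and Silvestre \cite{CS} proved H\"older estimates of Krylov--Safonov type for these operators, with constants that survive the limit $\s\to2$. The parabolic counterpart is due to Chang-Lara and D\'avila \cite{CD1,CD2}.

Regularity in time depends on the data outside the domain. A jump in these data produces a jump in $u_t$, even for the fractional heat equation \cite{CD1}. If the data are Lipschitz in time, then $u_t$ is H\"older continuous \cite{CD3}. Chang-Lara and Kriventsov \cite{CK} found that H\"older continuity of the data is enough, without convexity of $I$ and without any regularity of the kernels. Our purpose is to give a short proof of their theorem. Below, $\ba\in(0,1)$ denotes the Krylov--Safonov exponent, and $L^1_\s$ is the space $L^1$ with weight $\min(1,|y|^{-n-\s})$.

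\begin{theorem}\label{thm:intro}
Let $I$ be uniformly elliptic of order $\s\in[1,2)$ with $I0=0$. Let $u$ be a classical solution, continuous in $\overline B_1\times(-1,0]$, of
\[
u_t-Iu=f\ \text{ in } B_1\times(-1,0],\qquad u=g\ \text{ in }(\R^n\setminus B_1)\times(-1,0].
\]
Then for every $\g\in(0,\ba)$,
\[
\|u_t\|_{C^{0,\g}(B_{1/2}\times(-1/2,0])}\le C\Big(\sup_t\|u(t)\|_{L^1_\s}+\sup_{x\in B_1}\|f(x,\cdot)\|_{C^{0,\g/\s}}+\sup_{x\notin B_1}\|g(x,\cdot)\|_{C^{0,\g/\s}}\Big).
\]
The constant depends only on $n$, the ellipticity constants and $\min(\g,\ba-\g)$.
\end{theorem}

The precise result, Theorem \ref{thm:main}, measures the time regularity of $g$ in $L^1_\s$. It also shows that, for bounded $f$, the solution is H\"older continuous in time with every exponent below one.

Our statements differ from those printed in \cite{CK} in two places, and both changes are forced. (We refer throughout to the arXiv version of \cite{CK}, whose operators and precise theorem are set in the range $\s\in(1,2)$.) First, Theorem 1.1 there has no norm of $u$ on the right. The solutions $e^{-\mu t}\varphi(x)$, with $\varphi$ a Dirichlet eigenfunction of the fractional Laplacian, show that one is needed. Second, the estimate for $u_t$ in \cite[Section 2.3]{CK} controls both $u$ and the time increments of $g$ in $L^1_\s$ only. \emph{In that form it is false}, already for the fractional heat equation on an interval: see Proposition \ref{prop:counter}. We prove it under each of three repairs. One of them is to supply the bound that the argument of \cite{CK} uses tacitly. The estimate of \cite{CK} for bounded $f$ needs no repair.

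Let us compare with the existing proofs. The only one we know at this level of generality is that of \cite{CK}, which follows its second order companion \cite{CK2}. It establishes a diminish of oscillation for an auxiliary H\"older seminorm of the quotients $\tau^{-\beta}(u(x,t)-u(x,t-\tau))$ and iterates it over scales. It then raises $\beta$ through a bootstrap, truncating $u$ at each step, and uses several interpolation lemmas to pass the exponent one. Other approaches need more structure. Jin and Xiong \cite{JX} treat linear equations, and Dong and Zhang \cite{DZ} treat concave ones by a Liouville theorem and blow-up. Serra \cite{Se} uses blow-up for translation invariant equations with bounded data, and for $\s$ near $2$ reaches a time exponent only slightly above $1/\s$.

Our proof estimates $u_t$ directly. Let $M$ be its $C^{0,\g}$ seminorm, take two points at distance $\rho$, and fix a small $\ka$. Replace $u_t$ by its average over a time interval of length $(\ka\rho)^\s$. This costs $M(\ka\rho)^\g$ at each point. The average is a difference quotient of $u$, so it satisfies the extremal inequalities, and its seminorm is still at most $M$. By the Krylov--Safonov estimate at the larger scale $\rho/\ka$, its values at the two points differ by at most $(C\ka^{\ba-\g}M+C_\ka)\rho^\g$. Therefore
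\[
M\le C(\ka^\g+\ka^{\ba-\g})M+C_\ka ,
\]
which bounds $M$ once $\ka$ is small. To make this rigorous we localize with a weight, and we run the argument on a fixed difference quotient, for which $M$ is known to be finite. No bootstrap, interpolation lemma, compactness argument or auxiliary Dirichlet problem is involved.

The devices themselves are not new. Comparing a function with its mollification and absorbing the seminorm is Trudinger's approach to Schauder estimates \cite{Tr}; see also Simon \cite{Si}. The closest argument we know is that of Dong and Kim \cite{DK} for linear second order equations. They mollify in some of the variables, solve a Dirichlet problem, apply the Krylov--Safonov theorem and absorb on nested domains. From \cite{CK} we take the idea of applying the H\"older estimate to time increments on small cylinders, and that of integrating a rescaled interior estimate up to the boundary. The doubling identity in Corollary \ref{cor:bounded} is the one behind \cite[Lemma 5.6]{CC}.

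\subsection{Applying the Main Result}

The theorems are stated as a priori estimates, but the proof works with finite differences until its last step. It therefore applies directly to viscosity solutions whose time increments satisfy the extremal inequalities, as they do when $I$ is translation invariant. The constants are also explicit enough to give a logarithmic modulus of continuity when $f$ is merely bounded.

Section \ref{sec:prelim} fixes the setting and states the main theorem, and Section \ref{sec:proof} proves it. Section \ref{sec:appl} records the two consequences just mentioned. The appendix contains the counterexample, which the proof does not use.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Fix $\s\in[1,2)$. We write $z=(x,t)$ and $|z|=\max(|x|,|t|^{1/\s})$. Since $\s\ge1$, the quantity $|z-z'|$ is a distance. We set
\begin{gather*}
Q_r(z)=B_r(x)\times(t-r^\s,t],\qquad Q_r=Q_r(0),\qquad \delta_\tau u(x,t)=u(x,t)-u(x,t-\tau),\\
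[w]_{\g;A}=\sup_{z\ne z'\in A}\frac{|w(z)-w(z')|}{|z-z'|^\g},\qquad \|w\|_{C^{0,\g}(A)}=\sup_A|w|+[w]_{\g;A},\\
\|v\|_{L^1_\s}=\int_{\R^n}|v(y)|\min(1,|y|^{-n-\s})\,dy .
\end{gather*}
The value $\g=0$ is allowed, and $[w]_{0;A}$ is the oscillation. For functions of time alone, $C^{0,\theta}$ has its usual meaning.

A function $w$ on $\R^n\times(t_1,t_2]$ is \emph{classical} in $B\times(t_1,t_2]$ if $w$ and $w_t$ are continuous there, each $w(t)=w(\cdot,t)$ is locally $C^{\s+\e}$ in $B$ for some $\e>0$, and $t\mapsto w(t)$ is continuous with values in $L^1_\s$.

\subsection{Non-local Uniformly Elliptic Operators}

We use the class of \cite{CD2}. Given $0<\lambda\le\Lambda$ and $b_0\ge0$, let $\cL_0$ consist of the operators
\[
Lv(x)=(2-\s)\int\big[v(x+y)-v(x)-y\cdot Dv(x)\chi_{B_1}(y)\big]\frac{K(y)}{|y|^{n+\s}}\,dy+b\cdot Dv(x)
\]
with
\[
\lambda\le K\le\Lambda\qquad\text{and}\qquad\sup_{0<r<1}r^{\s-1}\Big|b+(2-\s)\int_{B_1\setminus B_r}\frac{yK(y)}{|y|^{n+\s}}\,dy\Big|\le b_0 .
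\]
For $\s>1$, the condition $|b|\le\Lambda/(\s-1)$ of \cite{CK} implies the last one with $b_0=C(n)\Lambda/(\s-1)$. Put $\cM^+=\sup_{L\in\cL_0}L$ and $\cM^-=\inf_{L\in\cL_0}L$. Constants that depend only on $n,\lambda,\Lambda,b_0$ are \emph{universal}. In particular they do not degenerate as $\s\to2$. Unless we say otherwise, $C$ is universal.

\begin{definition}
An operator $I$, which may depend on $x$ but not on $t$, is \emph{uniformly elliptic} if
\[
\cM^-(v_1-v_2)(x)\le Iv_1(x)-Iv_2(x)\le\cM^+(v_1-v_2)(x)
\]
whenever $v_1,v_2\in L^1_\s$ are $C^{\s+\e}$ near $x$.
\end{definition}

For a constant $F\ge0$, the \emph{extremal inequalities} are
\begin{equation}\label{eq:ext}
w_t-\cM^+w\le F,\qquad w_t-\cM^-w\ge-F .
\end{equation}
If $u_t-Iu=f$ and $I0=0$, then $u$ satisfies them with $F=\sup|f|$, and $\delta_\tau u$ satisfies them with $F=\sup|\delta_\tau f|$. The class $\cL_0$ is stable under rescaling by a factor $r\le1$. Hence, if $w$ satisfies \eqref{eq:ext} in $Q_r(z)$ and $c\in\R$, then $w(x+r\,\cdot\,,t+r^\s\,\cdot\,)-c$ satisfies \eqref{eq:ext} in $Q_1$ with $r^\s F$ in place of $F$.

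We quote two results of Chang-Lara and D\'avila. The first is also the starting point of \cite{CK}, and it fixes the exponent $\ba$.

\begin{theorem}[Krylov--Safonov, {\cite[Section 7]{CD2}}]\label{thm:KS}
There are universal constants $\ba\in(0,1)$ and $C$ such that every classical or viscosity solution of \eqref{eq:ext} in $Q_1$ satisfies
\[
\|w\|_{C^{0,\ba}(Q_{1/2})}\le C\Big(\sup_{t\in(-1,0]}\|w(t)\|_{L^1_\s}+F\Big).
\]
\end{theorem}

The second is needed only to bound $u$ in terms of $g$, in part (c) of Theorem \ref{thm:main}. From now on,
\[
J=(-2^\s,0],\qquad J'=(\tfrac1{32}-2^\s,0].
\]

\begin{theorem}[Local Boundedness, {\cite[Section 6]{CD2}}]\label{thm:LB}
If $p\ge0$ satisfies $p_t-\cM^+p\le F$ in $B_3\times J$ in the viscosity sense, then $p\le C\big(\sup_{t\in J}\|p(t)\|_{L^1_\s}+F\big)$ in $B_2\times J'$.
\end{theorem}

\subsection{Precise Statement of Main Theorem}

For $R\in(0,2]$ and $\theta\in(0,1)$ define
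\begin{gather*}
N=\sup_{t\in J}\|u(t)\|_{L^1_\s},\qquad N_R=\sup_{x\in B_R,\ t\in J'}\big\|u\big(x+(2-|x|)\,\cdot\,,t\big)\big\|_{L^1_\s},\\
\langle u\rangle_{\theta,R}=\sup_{\tau>0;\ t,\,t-\tau\in J}\tau^{-\theta}\big\|\delta_\tau u(t)\,\chi_{\R^n\setminus B_R}\big\|_{L^1_\s}.
\end{gather*}
Thus $N_R$ is the norm $N$ measured at the scale of the distance to $\partial B_2$. A change of variables gives
\begin{equation}\label{eq:N}
N_R\le C(2-R)^{-n}N\quad\text{for }R<2,\qquad N_2\le C\Big(N+\sup_{B_3\times J'}|u|\Big).
\end{equation}

\begin{theorem}\label{thm:main}
Let $I$ be uniformly elliptic with $I0=0$. Let $u$ be a classical solution of $u_t-Iu=f$ in $Q_2$, with $u=g$ in $(\R^n\setminus B_2)\times J$.
\begin{enumerate}
\item[(a)] For every $\beta\in(0,1)$ and all $(x,t),(x,s)\in Q_{3/2}$,
\[
|u(x,t)-u(x,s)|\le \frac{C}{(1-\beta)^{1+\s/\ba}}\Big(N+\sup_{Q_2}|f|\Big)|t-s|^\beta .
\]
\item[(b)] For every $\g\in(0,\ba)$ and $R\in(0,2]$,
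\[
\|u_t\|_{C^{0,\g}(Q_{3/2})}\le C_\g\Big(N_R+\langle u\rangle_{\g/\s,R}+\sup_{x\in B_2}\|f(x,\cdot)\|_{C^{0,\g/\s}(J)}\Big),
\]
where $C_\g$ depends only on universal quantities and on $\min(\g,\ba-\g)$. For $R=2$ the middle term is $\langle g\rangle_{\g/\s,2}$.
\item[(c)] If $u$ is continuous in $\overline B_2\times J$, then (b) holds for $R=2$ with $N_2$ replaced by $N+\sup_{(B_3\setminus B_2)\times J}|g|$.
\end{enumerate}
\end{theorem}

Part (a) contains the second assertion of the theorem in \cite[Section 2.3]{CK}. The first assertion there is (b) with $R=2$ and with $N$ in place of $N_2$, and this is the statement that fails. Theorem \ref{thm:main} shows that it becomes true after any one of the following changes.
\begin{itemize}
\item Replace $N$ by $N_2$. The argument of \cite{CK} needs such a bound: at the end of Section 3 it applies an interior estimate to rescalings of $u$ near $\partial B_2$, and treats their norms as bounded.
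\item Keep $N$, and measure the time increments outside $B_R$ for some $R<2$. This is (b) together with \eqref{eq:N}.
\item Keep $N$, and add the supremum of $|g|$ near $\partial B_2$, for solutions continuous up to the boundary. This is (c).
\end{itemize}

Theorem \ref{thm:intro} follows by applying (c) to $u(x/2,t/2^\s)$, since $B_1\times(-2^{\s-1},0]\subset Q_{3/2}$.

\section{Proof of the Main Theorem}\label{sec:proof}

Let $\cS(F)$ be the set of functions $w$ that are classical and satisfy \eqref{eq:ext} in $Q_{15/8}$, and for which $\|w(t)\|_{L^1_\s}\le F$ whenever $t\in(-(15/8)^\s,0]$. We work in the nested cylinders
\[
D_d=Q_{7/4-d},\qquad 0\le d\le\tfrac14 .
\]
Theorem \ref{thm:KS}, applied in the cylinders $Q_{1/8}(z)$ with $z\in D_0$, gives
\begin{equation}\label{eq:sup}
\|w\|_{C^{0,\ba}(D_0)}\le CF\qquad\text{for }w\in\cS(F).
\end{equation}
Applying it at a smaller scale gives the only lemma we need.

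\begin{lemma}[Diminish of Oscillation]\label{lem:osc}
Let $w\in\cS(F)$, $\g\in[0,\ba)$ and $\ka,d\in(0,\frac14]$. Let $z=(x,t)\in D_d$ and $z'=(x',t')\in D_0$ with $t'\le t$, and put $\rho=|z-z'|$. Then
\[
|w(z)-w(z')|\le C\ka^{\ba-\g}[w]_{\g;D_{d/2}}\,\rho^\g+C\ka^{-\s}d^{-n-\s}F\rho^\s .
\]
\end{lemma}

\begin{proof}
Let $r=\rho/\ka$. If $r\ge d/2$, the last term alone bounds the left side, by \eqref{eq:sup}. Suppose that $0<r<d/2$, and set
\[
\tilde w(y,s)=w(x+ry,t+r^\s s)-w(z).
\]
This function satisfies \eqref{eq:ext} in $Q_1$ with constant $r^\s F$. Fix $s\in(-1,0]$. Since $Q_{d/2}(z)\subset D_{d/2}$,
\[
|\tilde w(y,s)|\le[w]_{\g;D_{d/2}}\,r^\g\max(1,|y|)^\g\qquad\text{for }|y|<\frac d{2r}.
\]
For the remaining $y$, the point $\xi=x+ry$ satisfies $|\xi-x|\ge d/2$, and hence $|\xi-x|\ge\frac d8\max(1,|\xi|)$. Using also $|w(z)|\le CF$, we get
\[
\int_{|y|\ge\frac d{2r}}\frac{|\tilde w(y,s)|}{|y|^{n+\s}}\,dy=r^\s\int_{|\xi-x|\ge\frac d2}\frac{|w(\xi,t+r^\s s)-w(z)|}{|\xi-x|^{n+\s}}\,d\xi\le Cr^\s d^{-n-\s}F .
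\]
As $\s-\g\ge1-\ba$, the two bounds give
\[
\|\tilde w(s)\|_{L^1_\s}\le C\big([w]_{\g;D_{d/2}}\,r^\g+r^\s d^{-n-\s}F\big).
\]
The point $z'$ corresponds to a point of $Q_{1/2}$ at distance $\ka$ from the origin. By Theorem \ref{thm:KS}, $|w(z)-w(z')|$ is therefore at most $C\ka^\ba$ times the right side of the last display. Substituting $r=\rho/\ka$ finishes the proof.
\end{proof}

The two estimates of the main theorem correspond to the cases $\g>0$ and $\g=0$ of the lemma. They are proved independently of each other.

\begin{corollary}[H\"older Right-Hand Side]\label{cor:holder}
Let $\g\in(0,\ba)$ and let $u$ be classical in $Q_2$. If $\delta_\tau u\in\cS(\tau^{\g/\s})$ for every $\tau\in(0,\frac1{16}]$, then $\|u_t\|_{C^{0,\g}(Q_{3/2})}\le C_\g$.
\end{corollary}

\begin{proof}
Write $v_\tau=\delta_\tau u/\tau$, so that $v_\tau\in\cS(\tau^{\g/\s-1})$. Fix $h\in(0,\frac1{32}]$ and put
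\[
H(d)=[v_h]_{\g;D_d},\qquad M=\sup_{0<d\le1/4}d^{n+4}H(d).
\]
By \eqref{eq:sup}, $M$ is finite. We bound it independently of $h$.

Given $d\in(0,\frac14]$ and $\ell\in(0,d/8]$, let $k=\lceil\ell^\s/h\rceil$ and $\tau=kh$. Then $\ell^\s\le\tau\le\frac1{16}$, and
\[
v_\tau(x,t)=\frac1k\sum_{j=0}^{k-1}v_h(x,t-jh).
\]
Each shift $jh$ in this sum is less than $\ell^\s$, so it maps $D_{d/2}$ into $D_{d/4}$. It follows that
\begin{equation}\label{eq:avg}
\sup_{D_d}|v_h-v_\tau|\le H(d/4)\,\ell^\g,\qquad[v_\tau]_{\g;D_{d/2}}\le H(d/4),\qquad v_\tau\in\cS(\ell^{\g-\s}).
\end{equation}

Now let $\ka\in(0,\frac1{32}]$, and take distinct $z,z'\in D_d$ with $t'\le t$. Their distance $\rho$ is less than $4$, so we may use \eqref{eq:avg} with $\ell=\ka d\rho$. Replacing $v_h$ by $v_\tau$ at both points and applying Lemma \ref{lem:osc} to $v_\tau$, we obtain
\begin{align*}
|v_h(z)-v_h(z')|&\le2H(d/4)(\ka d\rho)^\g+C\ka^{\ba-\g}H(d/4)\rho^\g+C\ka^{-\s}d^{-n-\s}(\ka d\rho)^{\g-\s}\rho^\s\\
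&\le C\Big((\ka^\g+\ka^{\ba-\g})H(d/4)+\ka^{-4}d^{-n-4}\Big)\rho^\g .
\end{align*}
Multiply by $d^{n+4}\rho^{-\g}$ and take the supremum over $z$, $z'$ and $d$:
\[
M\le C(\ka^\g+\ka^{\ba-\g})M+C\ka^{-4}.
\]
Choosing $\ka$ small in terms of $\min(\g,\ba-\g)$ gives $M\le C_\g$.

In particular $[v_h]_{\g;Q_{3/2}}\le C_\g$. From \eqref{eq:avg} with $d=\frac14$ and $\ell=\frac1{32}$, together with \eqref{eq:sup} for $v_\tau$, we also get $|v_h|\le C_\g$ in $Q_{3/2}$. It remains to let $h\to0$.
\end{proof}

\begin{corollary}[Bounded Right-Hand Side]\label{cor:bounded}
If $\delta_\tau u\in\cS(1)$ for every $\tau\in(0,\frac1{16}]$, then for these $\tau$ and every $\beta\in(0,1)$,
\[
\sup_{Q_{3/2}}|\delta_\tau u|\le C(1-\beta)^{-1-\s/\ba}\,\tau^\beta .
\]
\end{corollary}

\begin{proof}
Let $\omega(\tau)=\sup_{0<d\le1/4}d^{n+\s}\sup_{D_d}|\delta_\tau u|$. By \eqref{eq:sup}, $\omega\le C$. We claim that for $\tau\le\frac1{32}$ and $\ka\le\frac14$,
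\begin{equation}\label{eq:double}
2\omega(\tau)\le\omega(2\tau)+C_1\ka^\ba\omega(\tau)+C\ka^{-\s}\tau ,
\end{equation}
with a universal $C_1\ge4$. Take $z=(x,t)\in D_d$. If $\tau\ge d^\s$, then $d^{n+\s}|\delta_\tau u(z)|\le C\tau$ by \eqref{eq:sup}. Otherwise $z'=(x,t-\tau)$ lies in $D_0$, and we write
\[
2\delta_\tau u(z)=\delta_{2\tau}u(z)+\big(\delta_\tau u(z)-\delta_\tau u(z')\big).
\]
By Lemma \ref{lem:osc} with $\g=0$, the term in parentheses is at most $Cd^{-n-\s}(\ka^\ba\omega(\tau)+\ka^{-\s}\tau)$ in absolute value. This proves \eqref{eq:double}.

Choose $\ka$ so that $C_1\ka^\ba=1-\beta$. Since $1+\beta\ge2^\beta$, inequality \eqref{eq:double} yields
\[
\frac{\omega(\tau)}{\tau^\beta}\le\frac{\omega(2\tau)}{(2\tau)^\beta}+C(1-\beta)^{-\s/\ba}\,\tau^{1-\beta}.
\]
Double $\tau$ until it lies in $(\frac1{32},\frac1{16}]$. The powers $(2^j\tau)^{1-\beta}$ that appear add up to at most $C/(1-\beta)$, and the corollary follows.
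\end{proof}

It remains to check the hypotheses of the two corollaries.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Throughout, $\tau\in(0,\frac1{16}]$ and $t\in(-(15/8)^\s,0]$, so that $t-\tau>\frac1{16}-2^\s$. The inequalities \eqref{eq:ext} are homogeneous, so we may assume in each part that the sum of the norms on the right side is at most $1$.

(a) Here $\delta_\tau u\in\cS(2)$, and Corollary \ref{cor:bounded} applies to $u/2$. A longer time increment in $Q_{3/2}$ splits into at most $36$ increments of length at most $\frac1{16}$.

(b) The function $\delta_\tau u$ satisfies \eqref{eq:ext} in $Q_{15/8}$ with $F=\tau^{\g/\s}$, and $\|\delta_\tau u(t)\chi_{\R^n\setminus B_R}\|_{L^1_\s}\le\tau^{\g/\s}$. We must estimate $\delta_\tau u$ inside $B_R$. Let $x\in B_R$ and $r=(2-|x|)/64$. For $s\in(\frac1{16}-2^\s,0]$ the cylinder $Q_r(x,s)$ lies in $B_2\times J'$. Theorem \ref{thm:KS} and the bound $N_R\le1$ therefore give
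\[
\|u(x+r\,\cdot\,,s+r^\s\,\cdot\,)\|_{C^{0,\ba}(Q_{1/2})}\le C .
\]
If $\tau<(r/2)^\s$, we use the seminorm in this estimate with $s=t$. Otherwise we use the supremum, with $s=t$ and with $s=t-\tau$. In both cases
\[
|\delta_\tau u(x,t)|\le C\min\big(1,\tau^{1/\s}/r\big)^{\ba}\le C\tau^{\g/\s}(2-|x|)^{-\g}.
\]
Since $\g<\ba<1$, the integral of the right side over $B_2$ is at most $C\tau^{\g/\s}$. Hence $\delta_\tau u\in\cS(C\tau^{\g/\s})$, and Corollary \ref{cor:holder} applies to $u/C$.

(c) Let $m=\sup_{(B_3\setminus B_2)\times J}|g|$ and $p=(u-m)^+\chi_{B_3}$. This function is continuous and vanishes for $x\notin B_2$. We claim that $p_t-\cM^+p\le C$ in $\R^n\times J$ in the viscosity sense. At a zero of $p$ this is automatic, because $p\ge0$. Near a point where $p>0$ we have $p=u-m$, while $p\ge u-m-|u|\chi_{\R^n\setminus B_3}$ everywhere. At such a point,
\[
p_t-\cM^+p\le u_t-\cM^+u+CN\le C .
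\]
Theorem \ref{thm:LB} now bounds $p$ in $B_2\times J'$. The same argument applies to $-u$, so $|u|\le C$ in $B_3\times J'$. Then $N_2\le C$ by \eqref{eq:N}, and (c) follows from (b).
\end{proof}

\section{Applications}\label{sec:appl}

Taking $1-\beta=1/\log(1/\tau)$ in part (a) of Theorem \ref{thm:main} gives a modulus of continuity that is Lipschitz up to a logarithm.

\begin{corollary}
In the setting of Theorem \ref{thm:main}, for $\tau\in(0,\frac1{16}]$,
\[
\sup_{Q_1}|\delta_\tau u|\le C\Big(N+\sup_{Q_2}|f|\Big)\,\tau\,\big(\log\tfrac1\tau\big)^{1+\s/\ba}.
\]
\end{corollary}

For concave equations with kernels independent of $x$, Dong and Zhang \cite{DZ} prove the sharper Zygmund estimate. They also show that Lipschitz continuity in time can fail when $f$ is only bounded.

\begin{corollary}
If $I$ is translation invariant and $f$ is continuous, then parts (a) and (b) of Theorem \ref{thm:main} hold for viscosity solutions in the sense of \cite{CD2}. In particular, $u_t$ exists in $Q_{3/2}$ whenever the right side of (b) is finite.
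\end{corollary}

\begin{proof}
For such an operator, the difference of two viscosity solutions with right-hand sides $f_1$ and $f_2$ satisfies \eqref{eq:ext} in the viscosity sense, with $F=\sup|f_1-f_2|$ \cite[Section 3.2]{CD2}. The proofs of (a) and (b) use \eqref{eq:ext} only through Theorem \ref{thm:KS}, and they use the existence of $u_t$ only in letting $h\to0$. At that step the quotients $v_h$ are bounded in $C^{0,\g}(Q_{3/2})$, so a subsequence converges uniformly. The limit is continuous and is the distributional time derivative of $u$. Hence it is the classical one.
\end{proof}

\section{Appendix}

We show that $N_2$ cannot be replaced by $N$ in Theorem \ref{thm:main}(b). The reason is that exterior data of small mass, concentrated at the boundary, can produce a solution of much larger mass inside. The same effect gives rise to the large solutions studied in \cite{Ab,CGV}.

\begin{proposition}\label{prop:counter}
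Let $n=1$, $\s\in(1,2)$, $\g\in(0,1)$ and $I=-(-\Delta)^{\s/2}$. There is no constant $C$ such that
\begin{equation}\label{eq:false}
[u_t]_{\g;Q_{1/2}}\le C\big(N+\langle u\rangle_{\g/\s,2}\big)
\end{equation}
for all smooth bounded functions $u$ on $\R\times[-2^\s,0]$ that solve $u_t=Iu$ in $Q_2$.
\end{proposition}

\begin{proof}
Let $X$ be the symmetric stable process with generator $I$, started at $0$. Let $T_x$ be the first time at which $x+X\le0$, and set $W(x)=\mathbb E\,e^{-T_x}$. We have $0<T_1<\infty$ almost surely, and by scaling
\[
W(x)=\mathbb E\exp\big(-(x^+)^\s\,T_1\big).
\]
So $W$ is continuous and non-increasing, equals $1$ for $x\le0$, tends to $0$ at $+\infty$, and is smooth for $x>0$. If $S$ is the exit time of $x+X$ from a small interval around $x>0$, the strong Markov property gives $W(x)=\mathbb E[e^{-S}W(x+X_S)]$. Dynkin's formula then shows that $IW=W$ in $(0,\infty)$.

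Fix $\e>0$ and a probability density $\phi\in C_c^\infty(0,\e)$, and put
\[
V(x)=-\frac{d}{dx}\int W(x+y)\phi(y)\,dy .
\]
The function $V$ is smooth and non-negative, with bounded derivatives of all orders, and
\[
IV=V\ \text{ in }(0,\infty),\qquad\int_\R V=1,\qquad\int_{-\infty}^0V\le1-W(\e).
\]
For $k>2$, the function
\[
u(x,t)=e^{k^\s t}\,k\,V\big(k(x+2)\big)
\]
solves $u_t=Iu$ for $x>-2$, and it has $N\le1$. For $t\le0$ we have $|\delta_\tau e^{k^\s t}|\le\min(1,k^\s\tau)\le k^\g\tau^{\g/\s}$. Hence, as $k\to\infty$,
\[
\langle u\rangle_{\g/\s,2}\le k^\g\Big(\int_{-\infty}^0V+\int_{4k}^\infty V\Big)\le k^\g\big(1-W(\e)+o(1)\big).
\]

To bound the left side of \eqref{eq:false} from below, fix a probability density $\psi\in C_c^\infty(B_{1/2})$. The measures $u(x,0)\,dx$ converge weakly to the unit mass at $-2$, and $I\psi$ is bounded and continuous. Therefore
\[
\sup_{B_{1/2}}u_t(\cdot,0)\ge\int\psi\,Iu(\cdot,0)=\int u(\cdot,0)\,I\psi\longrightarrow I\psi(-2)=:c_0>0 ,
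\]
where $c_0$ does not depend on $\e$. Since $u_t(x,-k^{-\s})=e^{-1}u_t(x,0)$, it follows that
\[
[u_t]_{\g;Q_{1/2}}\ge k^\g(1-e^{-1})(c_0-o(1)).
\]
If \eqref{eq:false} held, dividing by $k^\g$ and letting $k\to\infty$ would give $(1-e^{-1})c_0\le C(1-W(\e))$. This is false for small $\e$.
\end{proof}

\end{document}
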